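\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\nps}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator*{\holi}{holim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mth}[thm]{Main theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{tute}{Note on notation}

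\begin{document}

\title{The obstruction to continuity in $K$-theory and in cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a ring which is complete with respect to its Jacobson radical $J$, with each $\Lambda/J^r$ finite of $p$-power order. The map $K(\Lambda)\to\holi_rK(\Lambda/J^r)$ is known to be bijective on $K_1$, and to be a $p$-adic equivalence if $\Lambda$ is commutative. We show that if $\Lambda/p$ has a presentation with at least two more generators than relations, then the kernel of
$$
K_2(\Lambda)/p\lra\lim_rK_2(\Lambda/J^r)/p
$$
has dimension $2^{\aleph_0}$. The bound is sharp, and topological cyclic homology is discontinuous too. We also give a ring, commutative modulo a square-zero ideal, for which continuity fails in every degree $\ge 2$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}\label{intro}

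Trace methods describe how $K$-theory changes along a nilpotent ideal. For a complete ring they therefore give information about the homotopy limit of the $K$-theories of its truncations, and a continuity theorem is needed to return to the ring itself. Fix a prime $p$. Following Fukaya and Kato \cite{fk}, call a ring $\Lambda$ with Jacobson radical $J$ {\it adic} if each $\Lambda/J^r$ is finite of $p$-power order and $\Lambda=\lim_r\Lambda/J^r$. We say that $K$-theory is {\it continuous} at $\Lambda$ if
\begin{equation}\label{kappa}
K(\Lambda)\lra\hat K(\Lambda):=\holi_rK(\Lambda/J^r)
\end{equation}
is a $p$-adic equivalence. The higher $K$-groups of a finite ring are finite (\cite[Ch.~IV, \S1]{kbook}), so for $n\ge1$ the map induced by \eqref{kappa} on mod $p$ homotopy is
$$
\kappa_n:K_n(\Lambda;\Z/p)\lra\lim_rK_n(\Lambda/J^r;\Z/p).
$$
Continuity holds at every commutative adic ring (\cite[Thm.~F]{cmm}), and $K_1(\Lambda)=\lim_rK_1(\Lambda/J^r)$ for every adic ring (\cite[Prop.~1.5.1]{fk}). We shall see that these two theorems have no common generalization. The obstruction comes from extensions between representations.

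Let $k$ be a finite field of characteristic $p$. By a {\it curve of representations} of $\Lambda$ we mean a continuous homomorphism $\rho:\Lambda\to M_d(k[[x]])$ whose image is infinite and spans $M_d(k((x)))$ over $k((x))$. Substituting $x_0$ or $x_1$ for $x$ gives two homomorphisms $\rho_0,\rho_1:\Lambda\to M_d(k[[x_0,x_1]])$. Let $L$ be the field of fractions of $k[[x_0,x_1]]$. We call $\rho$ {\it linked} if there is a continuous additive map
$$
\delta:\Lambda\to M_d(k[[x_0,x_1]]),\qquad \delta(ab)=\rho_0(a)\delta(b)+\delta(a)\rho_1(b),
$$
which is not of the form $a\mapsto\rho_0(a)m-m\rho_1(a)$ with $m\in M_d(L)$. Thus two independent generic points of the curve admit a nonsplit extension.

\begin{mth}\label{mt}
Let $\Lambda$ be an adic ring which has a linked curve of representations. Then there are $2^{\aleph_0}$ elements of $K_2(\Lambda)$ which vanish in $K_2(\Lambda/J^r)$ for all $r$, and whose Dennis traces in $HH_2(\Lambda/p)$ are linearly independent over $\F_p$. In particular the kernel of
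$$
K_2(\Lambda)/p\lra\lim_rK_2(\Lambda/J^r)/p
$$
has dimension $2^{\aleph_0}$, and $K$-theory is not continuous at $\Lambda$.
\end{mth}

The Dennis trace factors through topological cyclic homology and topological Hochschild homology. Hence for the same rings the map
$$
TC_2(\Lambda;\Z/p)\lra\lim_rTC_2(\Lambda/J^r;\Z/p)
$$
has uncountable kernel, and so does its analogue for $THH$. Often the hypothesis of the theorem can be checked by counting.

\begin{cor}\label{defi}
Let $\Lambda$ be an adic ring. Assume that $\Lambda/p$ is the quotient of the noncommutative power series ring $\F_p\nps{X_1,\dots,X_n}$ by the closed ideal generated by $r\le n-2$ series without constant term. Then $\Lambda$ has a linked curve of representations with $d=1$, so $K$-theory is not continuous at $\Lambda$.
\end{cor}

\begin{proof}
Let $f_1,\dots,f_r$ be the relations. The commutative quotient $\F_p[[X_1,\dots,X_n]]/(f_i)$ has dimension at least $2$. Hence it maps onto a one-dimensional domain, whose normalization is $k[[x]]$ for some finite field $k$. This gives a curve $\rho$. A continuous derivation $\F_p\nps{X_1,\dots,X_n}\to k[[x_0,x_1]]$ may take arbitrary values on the $X_i$, and it descends to $\Lambda/p$ as soon as it kills the $f_i$. These are $r$ linear conditions over $k[[x_0,x_1]]$ on $n$ unknowns. The solutions span a space of dimension at least $2$ over $L$, while the inner derivations span one of dimension at most $1$.
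\end{proof}

The bound cannot be improved, since the commutative ring $\Z_p[[X_1,X_2]]$ has $n=2$ and $r=1$. Say that a pro-$p$ group has {\it deficiency at least two} if it has a finite pro-$p$ presentation with at least two more generators than relators.

\begin{cor}\label{groups}
Let $G$ be a finitely generated pro-$p$ group. If some open subgroup of $G$ has a quotient of deficiency at least two, then the conclusion of \ref{mt} holds for $\Z_p[[G]]$ and for $\F_p[[G]]$.
\end{cor}

This is proved in Section \ref{proof}. It applies to nonabelian free pro-$p$ groups and to pro-$p$ completions of hyperbolic surface groups. It also applies to the Galois group of the maximal pro-$p$ extension of a finite extension of $\Q_p$. For $p$ odd, it applies to that of the maximal pro-$p$ extension unramified outside $p$ of a number field with a complex place. For the deficiencies of these Galois groups see \cite[Ch.~VII and X]{nsw}. For the free pro-$p$ group on two generators we show further that the obstruction survives $p$-completion followed by inversion of $p$ (Proposition \ref{rat}).

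Our proofs use the test ring
\begin{equation}\label{T}
T=\F_p[[x]]\oplus\F_p[[x_0,x_1]].
\end{equation}
The second summand is an ideal of square zero, on which $x$ acts by $x_0$ on the left and by $x_1$ on the right. This ring is adic, and for it we can say more.

\begin{thm}\label{alldeg}
For the ring \eqref{T}, the map $\kappa_2$ has uncountable kernel, and $\kappa_n$ has uncountable cokernel for every $n\ge3$. Moreover the square
$$
\begin{CD}
K(T)@>>>\hat K(T)\\
@VVV @VVV\\
TC(T)@>>>\holi_rTC(T/J^r)
\end{CD}
$$
is homotopy cartesian modulo $p$. Thus the obstructions to continuity at $T$ in the two theories agree.
\end{thm}

We now recall some earlier work. Homotopy limits such as \eqref{kappa}, taken over the powers of an ideal in a free algebra, are a basic tool in Corti\~nas' proof that the obstructions to excision in rational $K$-theory and in cyclic homology agree \cite{kabi}. That theorem was extended to $TC$ by Geisser and Hesselholt \cite{ghbi} and put in a general form by Land and Tamme \cite{lt}. Like the theorems of Goodwillie \cite{goo} and McCarthy \cite{mcc} on nilpotent ideals, it holds for all associative rings. The general continuity theorems, in contrast, concern commutative rings. They go back to Suslin \cite{sus} and Panin \cite{pan}, and were developed by Hesselholt and Madsen \cite{hm}, Geisser and Hesselholt \cite{gh}, and Dundas and Morrow \cite{dm}. The result of Clausen, Mathew and Morrow quoted above says that $K(R)\to\holi_rK(R/I^r)$ is a $p$-adic equivalence if $R$ is commutative, noetherian and $I$-adically complete, and the Frobenius of $R/p$ is finite. For noncommutative rings, the comparison with $\lim_rK_n(\Lambda/J^r)$ has been studied mainly for $n=1$, in connection with Iwasawa theory (\cite{fk}, \cite{witte}).

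The closest precedent of \ref{mt} comes from group homology. Bousfield \cite{bou} showed that the pronilpotent completion of a nonabelian free group has uncountable second homology as a discrete group. Ivanov and Mikhailov \cite{im} proved the same, with coefficients in $\F_p$, for a free pro-$p$ group; see \cite{iikm} for recent developments. We take from these authors the idea of mapping onto a completed metabelian group, in \cite{im} one of lamplighter type, and of comparing an exterior square with its completion. What has to be added is a way of detecting the resulting classes in $K_2$, where the additive structure of the ring imposes further relations.

Two harder questions are not answered here. The first is continuity at noncommutative {\it noetherian} adic rings, such as Iwasawa algebras of $p$-adic Lie groups; these have no linked curves (Remark \ref{noeth}). The second is whether the fiber of $K\to TC$, with finite coefficients, is invariant under $\Lambda\to\Lambda/J$ for every adic ring, as it is in the commutative case (\cite[Thm.~A]{cmm}). Our classes are detected in $TC$, so they do not decide this.

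\smallskip

\noindent{\it Sketch of Proof of \ref{mt}}. There are four parts.

\smallskip

\noindent{a)} {\it Classes which vanish in finite quotients} (Section \ref{classes}). For each power series $e$ of a certain kind we find a surface relation of genus three in the free pro-$p$ group on two generators. Given $a,g\in1+J$, this relation defines a class $\xi_e(a,g)\in K_2(\Lambda)$ which is zero in every $K_2(\Lambda/J^r)$.

\smallskip

\noindent{b)} {\it A Hochschild cocycle} (Section \ref{cocycle}). The derivation $\delta$, multiplied by itself with $x_0$ and $x_1$ interchanged, is a Hochschild $2$-cocycle with values in $L\otimes_EL$. Here $E$ is the field of fractions of the uncompleted tensor product $k[[x_0]]\otimes_kk[[x_1]]$. We compute its value on $\xi_e(a,g)$.

\smallskip

\noindent{c)} {\it Lacunary series} (Appendix). By estimating ranks of coefficient matrices we find $2^{\aleph_0}$ series $e$ which give elements of $L$ linearly independent over $E$.

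\smallskip

\noindent{d)} {\it Choice of $a$ and $g$} (Section \ref{proof}). Using that $\delta$ is not inner, we choose $a$ and $g$ so that $2^{\aleph_0}$ of the values found in (b) are independent.\qed

\smallskip

Besides the parts just described, the paper contains Section \ref{more}, where we prove Theorem \ref{alldeg} and the statement with rational coefficients.

\begin{tute}
$K$ denotes connective $K$-theory. The $K$-theory and cyclic homology of a topological ring, and the homology of a topological group, are those of the underlying discrete object. Hochschild homology of an $\F_p$-algebra is taken over $\F_p$. We put $[u,v]=uvu^{-1}v^{-1}$. For subgroups $N$ and $G$, the symbol $[N,G]$ denotes the abstract subgroup generated by the commutators.
\end{tute}

\section{Classes which vanish in finite quotients}\label{classes}

\noindent{\sc Summary.} We construct classes in the second homology of the free pro-$p$ group on two generators (Proposition \ref{relation}). We transport them to $K_2(\Lambda)$ and show that they lie in the kernel of the map to $\lim_rK_2(\Lambda/J^r)$ (Proposition \ref{vanish}).\qed

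\bigskip

The following lemma is standard; the argument goes back to Serre.

\begin{lem}\label{closed}
Let $G$ be a pro-$p$ group topologically generated by $s$ and $t$, and let $N$ be a closed normal subgroup. Then $[N,G]$ is closed, and each of its elements has the form $[n,s][n',t]$ with $n,n'\in N$.
\end{lem}

\begin{proof}
The set of such products is compact. It therefore suffices to show that it equals $[N,G]$ when $G$ is finite. Put $N_0=N$ and $N_{i+1}=[N_i,G]$, so that $N_i=1$ for large $i$. The group $N_{i+1}/N_{i+2}$ is central in $G/N_{i+2}$, and the commutator $N_i\times G\to N_{i+1}/N_{i+2}$ is bimultiplicative. Hence each element of $N_{i+1}/N_{i+2}$ has the form $[m,s][m',t]$ with $m,m'\in N_i$. For $n,n'\in N$ we have
$$
[nm,s][n'm',t]\equiv[n,s][n',t]\,[m,s][m',t]\pmod{N_{i+2}}.
$$
Thus an expression valid modulo $N_{i+1}$ can be corrected to one valid modulo $N_{i+2}$.
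\end{proof}

\begin{notation}\label{lamp}
Let $A$ be the additive group of the power series ring $\Z_p[[Z]]$. Let
$$
W=A\rtimes\Z_p,
$$
where the generator $\tau$ of $\Z_p$ acts by multiplication by $1+Z$. We write $\ell\in A$ for the constant series $1$. Let $\cF$ be the free pro-$p$ group on $s$ and $t$, and let $\pi:\cF\to W$ be the continuous surjection with $\pi(s)=\ell$ and $\pi(t)=\tau$. The exponent sums $\epsilon_s,\epsilon_t:\cF\to\Z_p$ factor through $W$. For $h\in A$ we have $\epsilon_s(h)=h(0)$ and $\epsilon_t(h)=0$.

Let $h\mapsto\bar h$ be the continuous involution of $\Z_p[[Z]]$ which inverts $1+Z$. Put
$$
w=Z+\bar Z=Z^2/(1+Z).
$$
A series $e\in A$ is {\it admissible} if $e\in w\Z_p[[w]]$. In that case $e(0)=0$ and $\bar e=e$. Moreover, if $e=wf(w)$, then $e=h+\bar h$ for $h=Zf(w)$.

For commuting elements $u,v$ of a group we write $u\wedge v$ for the homology class of the bar cycle $[u|v]-[v|u]$.
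\end{notation}

\begin{prop}\label{relation}
For each admissible $e$ there is a class $c_e\in H_2(\cF;\Z)$ such that $\pi_*c_e=e\wedge\ell$.
\end{prop}

\begin{proof}
Let $N=\ker\pi$. By \ref{closed}, $\cF/[N,\cF]$ is a pro-$p$ group. It is a central extension of $W$. Taking commutators of lifts defines a pairing
$$
\langle\ ,\ \rangle:A\times A\to N/[N,\cF]
$$
which is continuous, biadditive and alternating. It is invariant under $\tau$, since its values are central. Hence $\langle hu,v\rangle=\langle u,\bar hv\rangle$ for $h\in\Z[Z]$, and by continuity for all $h\in\Z_p[[Z]]$. Writing $e=h+\bar h$, we get
$$
\langle e,\ell\rangle=\langle h,\ell\rangle+\langle\ell,h\rangle=0.
$$
So if $\tilde e\in\cF$ lifts $e$, then $[\tilde e,s]\in[N,\cF]$. By \ref{closed} there are $n,n'\in N$ with
$$
[\tilde e,s]\,[t,n']\,[s,n]=1.
$$
This relation defines a homomorphism to $\cF$ from the fundamental group of a closed surface of genus three. Let $c_e$ be the image of the fundamental class. After composing with $\pi$, each of the three commutators is trivial, so the homomorphism factors through the map which pinches the surface to a wedge of three tori. The last two tori contribute zero because $\pi(n)=\pi(n')=1$. The first contributes $e\wedge\ell$, for a suitable orientation.
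\end{proof}

Let $\Lambda$ be an adic ring and $a,g\in1+J$. As $1+J$ is a pro-$p$ group, there is a continuous homomorphism $\iota:\cF\to1+J$ with $\iota(s)=a$ and $\iota(t)=g$. Consider the homomorphism
\begin{equation}\label{iota}
\iota':\cF\to GL_3(\Lambda),\qquad \iota'(u)=\diag\big(\iota(u),\,a^{-\epsilon_s(u)},\,g^{-\epsilon_t(u)}\big).
\end{equation}
By \ref{closed}, $[\cF,\cF]$ is closed, so $u\in s^{\epsilon_s(u)}t^{\epsilon_t(u)}[\cF,\cF]$ for all $u\in\cF$. Hence $\iota'(u)$ is trivial in $K_1(\Lambda)$. In other words $\iota'$ takes values in the stable elementary group $E(\Lambda)$.

\begin{defn}\label{xi}
Fix a class $c_e$ as in \ref{relation} for each admissible $e$, and put
$$
\xi_e(a,g)=\iota'_*c_e\in H_2(E(\Lambda);\Z)=K_2(\Lambda).
$$
\end{defn}

\begin{prop}\label{vanish}
The image of $\xi_e(a,g)$ in $K_2(\Lambda/J^r)$ is zero for all $r$.
\end{prop}

\begin{proof}
The reduction of $\iota'$ is a continuous map onto a finite $p$-group $P\subset E(\Lambda/J^r)$. We show that $H_2(\cF;\Z)\to H_2(P;\Z)$ is zero. The target is a finite abelian $p$-group $B$. By the universal coefficient theorem, the identity of $B$ is induced by a class in $H^2(P;B)$. The corresponding central extension of $P$ is a finite $p$-group, so $\cF\to P$ lifts to it. Hence the class pulls back to zero in $H^2(\cF;B)$, and the assertion follows.
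\end{proof}

\section{A Hochschild cocycle}\label{cocycle}

\noindent{\sc Summary.} We define a homomorphism $\chi$ on $K_2$ of the test ring, with values in an uncompleted tensor product. We then evaluate it on the classes of the previous section (Proposition \ref{value}).\qed

\bigskip

In this section $O$ is either a finite field of characteristic $p$ or $\Z/p^m$. The second case is needed only for \ref{rat}. Put
$$
C=O[[x]],\qquad M=O[[x_0,x_1]],\qquad S=O[[x_0]]\otimes_OO[[x_1]].
$$
Thus $M$ is a commutative $S$-algebra, and so is $M\otimes_SM$. Let $\sigma$ be the automorphism of $M$ which interchanges $x_0$ and $x_1$. Let $T_O=C\oplus M$, with the product described after \eqref{T}. For $b\in T_O$ let $\partial b\in M$ be its second component, and let $b(x_i)$ be its first component evaluated at $x_i$. Then
\begin{equation}\label{leib}
\begin{split}
\partial(bb')&=b(x_0)\,\partial b'+\partial b\,b'(x_1),\\
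\sigma\partial(bb')&=b(x_1)\,\sigma\partial b'+\sigma\partial b\,b'(x_0).
\end{split}
\end{equation}

\begin{lem}\label{theta}
The map
$$
\theta:T_O^{\otimes3}\to M\otimes_SM,\qquad\theta(b_0\otimes b_1\otimes b_2)=b_0(x_0)\,\partial b_1\otimes\sigma\partial b_2
$$
vanishes on Hochschild boundaries.
\end{lem}

\begin{proof}
The elements $b(x_0)$ and $b(x_1)$ come from $S$, so they may be moved across the tensor sign. By \eqref{leib}, the value of $\theta$ on the boundary of $b_0\otimes b_1\otimes b_2\otimes b_3$ is $b_0(x_0)$ times
\begin{multline*}
b_1(x_0)\partial b_2\otimes\sigma\partial b_3
-\big(b_1(x_0)\partial b_2+\partial b_1\,b_2(x_1)\big)\otimes\sigma\partial b_3\\
+\partial b_1\otimes\big(b_2(x_1)\sigma\partial b_3+\sigma\partial b_2\,b_3(x_0)\big)
-b_3(x_0)\partial b_1\otimes\sigma\partial b_2,
\end{multline*}
which is zero.
\end{proof}

Recall from \cite[\S8.4]{lod} that the Dennis trace of a ring $R$ is the Hurewicz map $K_n(R)\to H_n(GL(R);\Z)$ followed by the map to $HH_n(R)$ induced by
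\begin{equation}\label{dennis}
[g_1|\dots|g_n]\mapsto\tr\big((g_1\cdots g_n)^{-1}\otimes g_1\otimes\dots\otimes g_n\big).
\end{equation}
Here $\tr$ is the generalized trace of matrices. Composing with $\theta$, we obtain
$$
\chi:K_2(M_d(T_O))=K_2(T_O)\lra M\otimes_SM.
$$
For $\mu,\nu\in M_d(M)$ set
\begin{equation}\label{beta}
\beta(\mu,\nu)=\sum_{i,j}\mu_{ij}\otimes\sigma(\nu_{ji})\in M\otimes_SM.
\end{equation}

\begin{prop}\label{value}
Let $\Lambda$ be an adic ring, $\phi:\Lambda\to M_d(T_O)$ a continuous homomorphism, and $a,g\in1+J$. Assume that $\phi(a)=1+\mu$ with $\mu\in M_d(M)$, and that $\phi(g)$ is congruent modulo $M_d(M)$ to a scalar $\gamma\in1+xC$. Put $z=\gamma(x_0)\gamma(x_1)^{-1}-1\in M$. Then for every admissible $e$,
$$
\chi(\phi_*\xi_e(a,g))=\big(e(z)\otimes1-1\otimes e(z)\big)\,\beta(\mu,\mu).
$$
\end{prop}

\begin{proof}
Conjugation by $\phi(g)$ acts on $M_d(M)$ as multiplication by $1+z$. Hence there is a continuous homomorphism $\psi:W\to GL_d(T_O)$ with $\psi(\tau)=\phi(g)$ and $\psi(h)=1+h(z)\mu$ for $h\in A$. We have $\phi\iota=\psi\pi$, since both sides are continuous and agree on $s$ and $t$. Thus $\phi\iota'$ factors through $\pi$ as well. By \ref{relation} and \eqref{iota}, $\phi_*\xi_e(a,g)=U\wedge V$, where
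$$
U=\diag(1+e(z)\mu,\,1,\,1),\qquad V=\diag(1+\mu,\,1-\mu,\,1).
$$
Apply \eqref{dennis} and $\theta$ to $[U|V]-[V|U]$. As $\partial1=0$, only the first block contributes, and the result is
$$
\beta(e(z)\mu,\mu)-\beta(\mu,e(z)\mu).
$$
Finally $\sigma$ inverts $1+z$, so $\sigma(e(z))=\bar e(z)=e(z)$. This gives the formula.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\noindent{\sc Summary.} Starting from a linked curve, we find elements $a$ and $g$ to which \ref{value} applies and for which $\beta(\mu,\mu)\ne0$ (Lemma \ref{choice}). The main theorem follows from this and the Appendix. We then prove Corollary \ref{groups}.\qed

\bigskip

Let $\rho$ be a linked curve of representations of $\Lambda$, and $\delta$ a derivation as in the definition. We use the notation of Section \ref{cocycle} with $O=k$. The ring $S$ is then a subring of $M$; let $E\subset L$ be its field of fractions. Note that $\sigma E=E$. The map
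$$
\phi=\rho+\delta:\Lambda\to M_d(C)\oplus M_d(M)=M_d(T_k)
$$
is a continuous ring homomorphism. Formula \eqref{beta} defines a pairing on $M_d(L)$ with values in $L\otimes_EL$, which we also call $\beta$. For $c\in E$ it satisfies
\begin{equation}\label{sesqui}
\beta(c\mu,\nu)=c\,\beta(\mu,\nu),\qquad\beta(\mu,c\nu)=\sigma(c)\,\beta(\mu,\nu).
\end{equation}

\begin{lem}\label{choice}
There are $a,g\in1+J$ which satisfy the hypothesis of \ref{value}, with $\gamma\ne1$ and with $\beta(\mu,\mu)\ne0$ in $L\otimes_EL$.
\end{lem}

\begin{proof}
The ring $\rho(\Lambda)$ spans $M_d(k((x)))$. Hence it is semiprime, satisfies a polynomial identity, and has only scalars in its center. The ideal $\rho(J)$ is nonzero because $\rho(\Lambda)$ is infinite. By a theorem of Rowen \cite{row}, a nonzero ideal of a semiprime ring with a polynomial identity contains a nonzero central element. So there is $j\in J$ such that $y=\rho(j)$ is a nonzero scalar. The powers of $y$ tend to zero, so $y\in xk[[x]]$. We take $g=1+j$ and $\gamma=1+y$.

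Let $I=J\cap\ker\rho$ and $D=\delta(I)$. The restriction of $\delta$ to $I$ is a map of bimodules. Thus $D$ is an additive group, stable under left multiplication by $\rho_0(\Lambda)$ and right multiplication by $\rho_1(\Lambda)$. For $b\in\Lambda$ we have $jb-bj\in I$ and
$$
\delta(jb-bj)=\big(y(x_0)-y(x_1)\big)\delta(b)-\big(\rho_0(b)\delta(j)-\delta(j)\rho_1(b)\big).
$$
If this were zero for all $b$, then $\delta$ would be inner over $L$. Hence $D\ne0$.

The $E$-span of $D$ is stable under multiplication by $M_d(E)$ on both sides. It therefore contains a matrix $\nu$ whose only nonzero entry is $\nu_{11}$. Since $\beta(\nu,\nu)\ne0$, it follows from \eqref{sesqui} that $\beta$ is not identically zero on $D\times D$.

Suppose that $\beta(\mu,\mu)=0$ for all $\mu\in D$. Then $\beta$ is antisymmetric on $D$. As $y(x_0)D\subset D$, for all $\mu,\nu\in D$ we get
$$
y(x_0)\beta(\mu,\nu)=-\beta(\nu,y(x_0)\mu)=-y(x_1)\beta(\nu,\mu)=y(x_1)\beta(\mu,\nu).
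$$
This forces $\beta=0$ on $D\times D$, a contradiction. So there is $i\in I$ such that $\mu=\delta(i)$ satisfies $\beta(\mu,\mu)\ne0$. We take $a=1+i$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Choose $a$ and $g$ as in \ref{choice}, and consider the $E$-linear map
$$
\Phi:L\to L\otimes_EL,\qquad\Phi(f)=(f\otimes1-1\otimes f)\,\beta(\mu,\mu).
$$
We claim that its kernel is finite dimensional. Write $\beta(\mu,\mu)=\sum_{i=1}^mv_i\otimes v_i'$, where $m\ge1$ and both the $v_i$ and the $v'_i$ are linearly independent over $E$. Let $\lambda:L\to E$ be $E$-linear, with $\lambda(v'_1)=1$ and $\lambda(v'_i)=0$ for $i>1$. If $\Phi(f)=0$, then applying $1\otimes\lambda$ shows that $fv_1\in\sum_iEv_i$. This proves the claim.

By Proposition \ref{lacunary} there are $2^{\aleph_0}$ admissible series $e$ for which the elements $e(z)\in L$ are linearly independent over $E$. By the claim, for $2^{\aleph_0}$ of them the elements $\Phi(e(z))$ are linearly independent over $E$, and hence over $\F_p$. By \ref{value}, $\Phi(e(z))$ is the image of $\xi_e(a,g)$ under a homomorphism which factors through the Dennis trace
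$$
K_2(\Lambda)\to K_2(\Lambda)/p\to HH_2(\Lambda/p).
$$
By \ref{vanish}, each $\xi_e(a,g)$ vanishes in every $K_2(\Lambda/J^r)$. This proves the first assertion. The others follow, because $K_2(\Lambda)$ has at most $2^{\aleph_0}$ elements and $K_2(\Lambda)/p$ embeds in $K_2(\Lambda;\Z/p)$.
\end{proof}

\begin{rem}\label{noeth}
A left noetherian adic ring has no linked curve. Indeed, the left module $D$ in the proof of \ref{choice} would be finitely generated. It would then span a nonzero finite dimensional $k((x_0))$-vector space stable under multiplication by $y(x_1)$. This is impossible, as $y(x_1)$ is transcendental over $k((x_0))$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{groups}]
Call a finite free $k[[x]]$-module with a continuous linear action of $G$ a {\it lattice}. For a lattice $P$ let $P_i$ be its extension of scalars to $M$ along $x\mapsto x_i$. Using continuous cohomology, put
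$$
\mathcal{E}_G(P,P')=H^1_{cont}\big(G;\Hom_M(P_1,P'_0)\big)\otimes_ML.
$$
This functor is half exact in each variable, and its vanishing depends only on the representations $P\otimes k((x))$ and $P'\otimes k((x))$. Its vanishing is also unaffected when $k[[x]]$ is replaced by the ring of integers $k'[[x']]$ of a finite extension of $k((x))$, because $k'[[x_0',x_1']]$ is finite and free over $M$. Suppose that $P$ is given by $\rho$. Then the formula $u\mapsto\delta(u)\rho_1(u)^{-1}$ identifies continuous derivations of $\F_p[[G]]$ with continuous cocycles, and inner derivations with coboundaries. So it is enough to find a generically absolutely irreducible lattice $P$ with infinite image and $\mathcal{E}_G(P,P)\ne0$.

Let $H\subset G$ be an open subgroup with a quotient $\bar H$ of deficiency at least two. Corollary \ref{defi} applies to $\F_p[[\bar H]]$. It gives a character $\eta:H\to k[[x]]^\times$ with infinite image and $\mathcal{E}_H(\eta,\eta)\ne0$. Put $Q=\Ind_H^G\eta$. Since $\eta$ is a direct summand of the restriction of $Q$ to $H$, Shapiro's lemma shows that $\mathcal{E}_G(Q,Q)\ne0$. After a finite extension, $Q$ has a filtration whose quotients are generically absolutely irreducible lattices.

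We claim that these quotients are all generically isomorphic. Let $\Omega$ be an algebraic closure of $k((x))$, and let $H_0\subset H$ be open and normal in $G$. The restriction to $H_0$ of any composition factor of $Q\otimes\Omega$ contains $\eta|_{H_0}$. By Clifford theory, the irreducible representations with this property correspond to the simple modules of a twisted group algebra, over $\Omega$, of a subgroup of the $p$-group $G/H_0$. The twist is trivial because $\Omega^\times$ is uniquely $p$-divisible, and the group algebra is local. So there is only one such representation, and the claim follows.

By half exactness, any one of the quotients $P$ satisfies $\mathcal{E}_G(P,P)\ne0$. Its image is infinite because that of $\eta|_{H_0}$ is.
\end{proof}

\section{Higher degrees and rational coefficients}\label{more}

\noindent{\sc Summary.} We prove Theorem \ref{alldeg} by comparing the growth of the image of $K_n(T;\Z/p)$ under a Hochschild cocycle with the growth of its closure. We then show that for a free pro-$p$ group the obstruction to continuity is not torsion (Proposition \ref{rat}).\qed

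\bigskip

\begin{proof}[Proof of Theorem \ref{alldeg}]
Here $O=\F_p$ and $T=C\oplus M$. The projection $T\to C$ is a curve of representations. The derivation $\partial$ is not inner, since it does not vanish on the kernel of this projection. So \ref{mt} gives the assertion about $\kappa_2$.

Let $n\ge3$. We have $J^r=x^rC\oplus(x_0,x_1)^{r-1}M$. Hence the tower $\{T/J^r\}$ is pro-isomorphic to the tower of the rings $T_r=C/(x^r)\oplus M/(x_0^r,x_1^r)$. Put
$$
B=\F_p[[x_0,\dots,x_{n-1}]],\qquad B_r=B/(x_0^r,\dots,x_{n-1}^r),
$$
and let $x_n=x_0$. Define $\theta_n:T^{\otimes n+1}\to B$ by
$$
\theta_n(b_0\otimes\dots\otimes b_n)=b_0(x_0)\prod_{i=1}^n(\partial b_i)(x_{i-1},x_i).
$$
On a Hochschild boundary the terms cancel in pairs, as in \ref{theta}. Composing with the mod $p$ Hurewicz map and with \eqref{dennis}, we get $\chi_n:K_n(T;\Z/p)\to B$. The same formula gives compatible maps $K_n(T_r;\Z/p)\to B_r$. Their limit is a continuous homomorphism
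$$
\hat\chi_n:\lim_rK_n(T_r;\Z/p)\lra B
$$
with $\hat\chi_n\kappa_n=\chi_n$. Its image $Y$ is a compact subgroup of $B$.

The Dennis trace is multiplicative on the $K$-theory of a commutative ring (\cite[\S8.4]{lod}, \cite{mccex}). So it sends the symbol $\{u_1,\dots,u_n\}$ of commuting units to the class of
$$
\pm\sum_{\alpha\in\Sigma_n}\sgn(\alpha)\,(u_1\cdots u_n)^{-1}\otimes u_{\alpha(1)}\otimes\dots\otimes u_{\alpha(n)}.
$$
Taking $u_i=1+x_0^{m_i}\in1+M$, we see that $Y$ contains the determinant $\det(x_{j-1}^{m_i})_{i,j}$. For $0\le m_1<\dots<m_n<r$ these determinants are linearly independent in $B_r$. So the image of $Y$ in $B_r$ has at least $p^{\binom rn}$ elements.

Let $Y_c\subset B$ be the set of sums of $c$ products of the form $\prod_{i=1}^nf_i(x_{i-1},x_i)$ with $f_i\in M$. It is compact, and its image in $B_r$ has at most $p^{cnr^2}$ elements. The image of $\chi_n$ lies in $\bigcup_cY_c$. Suppose that the cokernel of $\kappa_n$ is countable. Then $Y$ is covered by countably many translates of the sets $Y_c$. By Baire's theorem, one of these translates contains a nonempty open subset of $Y$. By compactness, $Y$ is then covered by a finite number $N$ of translates of a single $Y_c$. Thus
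$$
p^{\binom rn}\le Np^{cnr^2}\qquad(r\ge1),
$$
which is false for large $r$, since $n\ge3$.

It remains to treat the square. Let $K^{inf}$ be the fiber of $K\to TC$. It is invariant modulo $p$ under nilpotent extensions \cite{mcc}, and under the quotient map of a commutative henselian pair (\cite[Thm.~A]{cmm}). Hence the maps $T\to\F_p[[x]]\to\F_p$ and $T/J^r\to\F_p$ all induce equivalences on $K^{inf}/p$. So $K^{inf}(T)\to\holi_rK^{inf}(T/J^r)$ is an equivalence modulo $p$, as required.
\end{proof}

\begin{prop}\label{rat}
Let $\Lambda=\Z_p\nps{X_1,X_2}$ be the completed group ring of the free pro-$p$ group on two generators. Then the kernel of
$$
\pi_2\big(K(\Lambda)^\wedge_p\big)\lra\pi_2\big(\hat K(\Lambda)^\wedge_p\big)
$$
contains a free $\Z_p$-module of rank $2^{\aleph_0}$.
\end{prop}

\begin{proof}
Let $e$ run through the family of Proposition \ref{lacunary}, and put $\xi_e=\xi_e(1+X_2,1+X_1)$. By \ref{vanish}, these classes are zero in $\pi_2\hat K(\Lambda)=\lim_rK_2(\Lambda/J^r)$. It suffices to show that they are linearly independent over $O=\Z/p^m$ in $K_2(\Lambda)/p^m$, for every $m$.

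Define $\phi:\Lambda\to T_O$ by sending $X_1$ to $x\in C$ and $X_2$ to $1\in M$. Then \ref{value} applies with $\gamma=1+x$ and $\mu=1$, and gives $\chi(\phi_*\xi_e)=e(z)\otimes1-1\otimes e(z)$. Let $S'$ be the localization of $S$ at the prime ideal $pS$, and put $M'=M\otimes_SS'$. Then $S'/p$ is the field $E$ for $k=\F_p$. By \ref{lacunary}, $1$ and the $e(z)$ are part of a basis of $M'/p$ over $E$. Since $p$ is nilpotent and $M'$ is flat over $O$, any lift of this basis is a basis of $M'$ over $S'$. Hence the elements $e(z)\otimes1-1\otimes e(z)$ of $M'\otimes_{S'}M'$ are linearly independent over $S'$, and therefore over its subring $O$.
\end{proof}

\appendix

\section{Lacunary series}

\noindent{\sc Summary.} We construct the linearly independent series used in Sections \ref{proof} and \ref{more}.\qed

\bigskip

Let $k$ be a finite field of characteristic $p$. The {\it rank} $\rk F$ of $F=\sum F_{ij}x_0^ix_1^j\in k[[x_0,x_1]]$ is the rank of the matrix $(F_{ij})$. The subring $S=k[[x_0]]\otimes_kk[[x_1]]$ consists of the series of finite rank. We have $\rk(F+F')\le\rk F+\rk F'$ and $\rk(FF')\le\rk F\rk F'$. The {\it initial form} of a nonzero series is its nonzero homogeneous component of lowest degree.

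\begin{lem}\label{initial}
The rank of a nonzero series $F$ is at least the number of monomials in its initial form.
\end{lem}

\begin{proof}
Let these monomials be $x_0^ix_1^{m-i}$ for $i\in P$. The entry $F_{i,m-j}$ is zero if $i<j$, and nonzero if $i=j\in P$. So the submatrix $(F_{i,m-j})_{i,j\in P}$ is triangular and invertible.
\end{proof}

Put $q_j=p^{3^j}$ and $N_j=q_j(q_j-1)/2$ for $j\in\N$. Fix a family $\cA$ of $2^{\aleph_0}$ infinite subsets of $\N$, any two of which have finite intersection. For example, one may identify $\N$ with the set of vertices of a rooted binary tree and take its infinite branches. For $P\in\cA$ consider the admissible series
$$
e_P=\sum_{j\in P}w^{N_j}.
$$

\begin{prop}\label{lacunary}
Let $1\ne\gamma\in1+xk[[x]]$ and $z=\gamma(x_0)\gamma(x_1)^{-1}-1$. Then $1$ and the series $e_P(z)$, $P\in\cA$, are linearly independent over the field of fractions $E$ of $S$.
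\end{prop}

\begin{proof}
Write $\omega=w(z)=(1+z)+(1+z)^{-1}-2$. Every integral power of $1+z$ has rank one. Hence a polynomial in $\omega$ of degree at most $N_j$ has rank at most $2N_j+1\le q_j^2$.

Let $cx^b$ be the lowest term of $\gamma-1$. The initial form of $\omega=z^2/(1+z)$ is $c^2(x_0^b-x_1^b)^2$. So, with $q=q_j$, the initial form of $\omega^{N_j}$ is a nonzero scalar multiple of
\begin{equation}\label{spread}
(x_0^{bq}-x_1^{bq})^{q-1}=\sum_{i=0}^{q-1}x_0^{bqi}x_1^{bq(q-1-i)}.
\end{equation}

If the proposition is false, there is a relation
$$
s_0+s_1e_{P_1}(z)+\dots+s_me_{P_m}(z)=0
$$
with $s_i\in S$, $s_1\ne0$, and $P_1,\dots,P_m\in\cA$ distinct. Let $f$ be the initial form of $s_1$ and let $R=\sum_i\rk s_i$. There are arbitrarily large $j$ which belong to $P_1$ and to no other $P_i$. For such a $j$ put
$$
F_j=s_0+\sum_{i=1}^ms_i\sum_{l\in P_i,\ l<j}\omega^{N_l}.
$$
Then $\rk F_j\le Rq_{j-1}^2$. The relation shows that $F_j\equiv-s_1\omega^{N_j}$ modulo $\omega^{N_{j+1}}$. Hence, for $j$ large, the initial form of $F_j$ is a nonzero scalar multiple of $f$ times \eqref{spread}. Once $bq_j>\deg f$, the products of $f$ with the $q_j$ terms of \eqref{spread} have no monomial in common. Lemma \ref{initial} now gives
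$$
q_{j-1}^3=q_j\le\rk F_j\le Rq_{j-1}^2,
$$
which is false for $j$ large.
\end{proof}

\end{document}
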